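\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[A lower bound on Markov stabilizations]{A lower bound on Markov stabilizations in an open book}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of strands needed to relate two closed braids in an open book by Markov moves is not bounded by any function of their braid indices. This happens already for closed 1-braids in the open book of the 3-sphere whose page is a Hopf band, and for braids that are transversely isotopic. It is in contrast with the Markov theorem without stabilization of Birman and Menasco, which concerns the open book whose page is a disk.
\end{abstract}

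\maketitle

A \textit{closed braid} in an open book decomposition of a closed, oriented 3-manifold is an oriented link that is disjoint from the binding and positively transverse to the pages. Its \textit{braid index}, or number of strands, is the number of points in which it meets a page. A \textit{braid isotopy} is an isotopy through closed braids. A \textit{stabilization} pushes a short arc of the braid across a component of the binding, replacing it by an arc that runs once around a meridian of that component. This adds one strand and one crossing, which may be positive or negative.

A \textit{Markov sequence} is a finite sequence of closed braids in which each term is obtained from the previous one by a braid isotopy, a stabilization or the inverse of a stabilization. Its \textit{height} is the largest braid index of its terms. Skora~\cite{skora} and Sundheim~\cite{sundheim} extended Markov's theorem to open books: any two closed braids that are isotopic as oriented links are joined by a Markov sequence. Pavelescu~\cite{pav} proved that for transversely isotopic braids, positive stabilizations suffice. These theorems do not say how large the height must be.

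For the open book of $S^3$ whose page is a disk, the answer is governed by the Markov theorem without stabilization of Birman and Menasco~\cite{mtws}. For each $n$ they find a finite list of moves, given by \textit{templates}, that carry any closed $n$-braid to any representative of minimal braid index without ever adding strands. A template stands for a Markov sequence whose shape does not depend on the braids placed in its blocks. Thus the height needed to join two closed braids is controlled by their braid indices, independently of the link.

Several parts of this theory have since been carried over to other open books. Kawamuro and Pavelescu~\cite{kp} found the self-linking formula when the page is an annulus or a pair of pants. Ito and Kawamuro~\cite{ik} generalized exchange moves and, under additional hypotheses, the split and composite braid theorems. Ito~\cite{ito} proved a form of the Jones--Kawamuro inequality for certain planar open books, and gave counterexamples to more naive forms. To our knowledge, it has remained open whether the height in Markov's theorem for a fixed open book is bounded in terms of the braid indices.

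We show that it is not, in the first case after the disk. The \textit{Hopf open book} of $S^3$ has a positive Hopf band as its page and a Hopf link $B_1 \cup B_2$ as its binding. There is a symmetry of this open book, isotopic to the identity of $S^3$, that preserves each page and exchanges $B_1$ with $B_2$. We call the image $\overline{L}$ of a closed braid $L$ under this symmetry the \textit{flip} of $L$.

\begin{Thm}
\label{mainthm}
Let $L$ be a closed braid in the Hopf open book, and let $a$ and $b$ be its linking numbers with $B_1$ and $B_2$. Then $L$ and $\overline{L}$ are isotopic oriented links with the same braid index, but every Markov sequence from $L$ to $\overline{L}$ has height greater than
$$\left( \frac{\max\{a,b\}}{6} \right)^{2/3}.$$
\end{Thm}

The braid index of $L$ is $a+b$, so it places no restriction on $\max\{a,b\}$.

\begin{Coro}
\label{toruscoro}
For each $j \geq 1$, the $(j+1,-j)$ torus knot is represented by two transversely isotopic closed 1-braids in the Hopf open book such that every Markov sequence between them has height greater than $(j/6)^{2/3}$.
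\end{Coro}

Hence neither the topological nor the transverse Markov theorem for open books admits a bound in terms of braid indices. We also show, in Corollary~\ref{templatecoro}, that no finite list of templates of the Birman--Menasco type can replace stabilization in this open book.

The idea of comparing an object with its flip comes from the work of Hass, Thompson and Thurston~\cite{htt} on stabilizations of Heegaard splittings. Our obstruction is of a different kind. Gambaudo and Ghys~\cite{gg} showed that the signature function of a classical closed $n$-braid is linear on the interval $(0,1/n)$, up to an error controlled by $n$. In the Hopf open book, the line is replaced by a parabola whose quadratic coefficient is proportional to $a^2$. A Markov sequence from $L$ to $\overline{L}$ must pass through a braid with $a = 0$, and such a braid can only have the same signature function as $L$ if it has many strands.

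We describe the Hopf open book in Section~\ref{hopfsect} and relate its closed braids to classical ones. The estimate of Gambaudo and Ghys is the subject of Section~\ref{braidsect}. In Section~\ref{twistsect} we recall how a full twist changes the signature function. These are combined in Section~\ref{mainsect} to prove Theorem~\ref{mainthm} and its corollaries.

\section{The Hopf open book}
\label{hopfsect}

Regard $S^3$ as the unit sphere in $\mathbb{C}^2$ and let $B_i = \{z_i = 0\}$. The Hopf open book has binding $B_1 \cup B_2$, and its pages are the level sets of
$$\theta = \arg z_1 + \arg z_2.$$
It supports the standard contact structure, which is the kernel of the form $|z_1|^2\, d\arg z_1 + |z_2|^2\, d\arg z_2$.

For a closed braid $L$, let $a(L)$ and $b(L)$ be the winding numbers of $\arg z_1$ and $\arg z_2$ along $L$, summed over its components. These are the linking numbers of $L$ with $B_1$ and $B_2$, and the braid index of $L$ is $a(L) + b(L)$. Although $\theta$ increases along $L$, one of the two winding numbers may be negative.

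\begin{Lem}
\label{steplem}
A braid isotopy preserves $a$ and $b$. A stabilization across $B_1$ adds one to $a$ and preserves $b$, and a stabilization across $B_2$ adds one to $b$ and preserves $a$.
\end{Lem}

\begin{proof}
A braid isotopy takes place in the complement of the binding. A stabilization across $B_i$, of either sign, changes the homology class of the braid in this complement by a positively oriented meridian of $B_i$.
\end{proof}

The flip is defined by the map $(z_1,z_2) \mapsto (z_2,z_1)$.

\begin{Lem}
\label{fliplem}
The flip $\overline{L}$ of a closed braid $L$ is a closed braid with $a(\overline{L}) = b(L)$ and $b(\overline{L}) = a(L)$. It is isotopic to $L$ as an oriented link. If $L$ is positively transverse to the standard contact structure, then the isotopy can be taken to be a transverse isotopy.
\end{Lem}

\begin{proof}
The map preserves $\theta$ and exchanges the two coordinates, which gives the first statement. It belongs to $U(2)$, which is connected and acts on $S^3$ preserving the contact form. A path in $U(2)$ from the identity gives the required isotopy.
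\end{proof}

By a \textit{classical} closed braid we mean one in the open book with disk pages.

\begin{Lem}
\label{untwistlem}
Let $L$ be a closed $n$-braid in the Hopf open book. There is a classical closed $n$-braid $L_0$, disjoint from the unknot $B_1$ and with linking number $a(L)$ with $B_1$, such that $L$ is obtained from $L_0$ by one full twist along a disk bounded by $B_1$.
\end{Lem}

\begin{proof}
The complement of $B_1$ is an open solid torus whose meridian disks are the level sets of $\arg z_1$. Define a diffeomorphism of this solid torus by
$$\tau(z_1,z_2) = \left( z_1, \frac{z_1}{|z_1|}\, z_2 \right).$$
It rotates the disk $\arg z_1 = \psi$ through the angle $\psi$, so it is a full twist along a disk bounded by $B_1$. Let $L_0 = \tau(L)$. Since $\tau$ preserves $z_1$, the linking number of $L_0$ with $B_1$ is $a(L)$. Since $\tau$ preserves $B_2$ and $(\arg z_2) \circ \tau = \theta$, the function $\arg z_2$ is defined and increasing along $L_0$, with total winding number $n$. Thus $L_0$ is a classical closed $n$-braid with axis $B_2$.
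\end{proof}

\section{Signatures of classical closed braids}
\label{braidsect}

Let $L$ be an oriented link in $S^3$ and let $V$ be the Seifert matrix of a connected Seifert surface for $L$. For $0 < x < 1$, put $\omega = e^{2\pi i x}$. The \textit{Levine--Tristram signature} $\sigma_x(L)$ and \textit{nullity} $\eta_x(L)$ are the signature and nullity of the Hermitian matrix
$$(1-\omega)V + (1-\overline{\omega})V^T.$$
Both are isotopy invariants. Our convention is that positive torus links have non-positive signatures.

The nullity is the dimension of $H_1(S^3 \setminus L; \mathbb{C}_\omega)$, where every meridian acts on the coefficients by $\omega$. The group of a classical closed $n$-braid is generated by $n$ meridians, so for such a link
\begin{equation}
\label{nullityeq}
\eta_x(L) \leq n-1.
\end{equation}

For a braid $\beta$ on $n$ strands, let $\widehat{\beta}$ be its closure and $w(\beta)$ its exponent sum. Let $R(\beta)$ be its image under the reduced Burau representation, evaluated at $\omega$. Squier~\cite{squier} showed that $R(\beta)$ preserves a skew-Hermitian form $\xi$ on $\mathbb{C}^{n-1}$. In a suitable basis, the matrix of $\xi$ is tridiagonal, with entries $\omega - \overline{\omega}$ on the diagonal, $1-\omega$ above it and $\overline{\omega}-1$ below it.

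When $\xi$ is non-degenerate, its unitary group $G$ carries the \textit{Meyer cocycle} $\mu : G \times G \rightarrow \mathbb{Z}$. The value $\mu(g,h)$ is the signature of a Hermitian form, defined algebraically from $g$ and $h$, on a subspace of $\mathbb{C}^{n-1}$. Thus $\mu$ is a Borel function with $|\mu| \leq n-1$. It satisfies
\begin{equation}
\label{cocycleeq}
\mu(g,g') + \mu(gg',h) = \mu(g,g'h) + \mu(g',h).
\end{equation}
We use Theorem~A of~\cite{gg} in the form stated and reproved by Cimasoni and Conway~\cite{cc}: if $\omega \neq 1$ is a root of unity of order coprime to $n$, then for all $n$-braids $\alpha$ and $\beta$,
\begin{equation}
\label{ggeq}
\sigma_x(\widehat{\alpha\beta}) = \sigma_x(\widehat{\alpha}) + \sigma_x(\widehat{\beta}) - \mu(R(\alpha), R(\beta)).
\end{equation}

The next estimate is due to Gambaudo and Ghys; see Corollary~4.4 of~\cite{gg}. We include a proof because we need it with no condition on the order of $\omega$.

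\begin{Lem}[Gambaudo--Ghys~\cite{gg}]
\label{linearlem}
If $\beta$ is a braid on $n$ strands and $0 < x < 1/n$, then
$$\left| \sigma_x(\widehat{\beta}) + 2x\, w(\beta) \right| \leq 2(n-1).$$
\end{Lem}

\begin{proof}
If $n = 1$ then $\widehat{\beta}$ is the unknot and both sides vanish. Assume $n \geq 2$, and suppose first that $x$ is rational with denominator coprime to $n$.

The Hermitian matrix of $-i\xi$ is tridiagonal. Its diagonal entries are $2\sin 2\pi x$, and the entries next to the diagonal have modulus $2 \sin \pi x$. Its eigenvalues are therefore
$$4 \sin \pi x \left( \cos \pi x + \cos \frac{k\pi}{n} \right), \qquad k = 1,\dots,n-1.$$
These are all positive because $x < 1/n$. It follows that $G$ is compact.

Define $f(g) = \int_G \mu(g,h)\, dh$, using Haar probability measure. Then $|f| \leq n-1$. Integrating (\ref{cocycleeq}) over $h$ gives
$$\mu(g,g') = f(g) + f(g') - f(gg').$$
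By (\ref{ggeq}), the function $\beta \mapsto \sigma_x(\widehat{\beta}) - f(R(\beta))$ is a homomorphism from the braid group to $\mathbb{R}$. It is therefore equal to $c\, w(\beta)$ for some constant $c$.

To find $c$, take $\beta$ to be the $k$th power of a standard generator. Its closure is the split union of the $(2,k)$ torus link and an unlink. The signature of this link is $-2xk$ up to an error that is bounded independently of $k$. Letting $k$ tend to infinity gives $c = -2x$. Hence, for every $n$-braid $\beta$,
\begin{equation}
\label{genericeq}
\left| \sigma_x(\widehat{\beta}) + 2x\, w(\beta) \right| \leq n-1.
\end{equation}

Now let $x \in (0,1/n)$ be arbitrary. Approximate it by rationals $x' \in (0,1/n)$ with prime denominators greater than $n$. A small perturbation of a Hermitian matrix changes its signature by at most its nullity. So for $x'$ close to $x$, inequality (\ref{nullityeq}) gives
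$$|\sigma_{x'}(\widehat{\beta}) - \sigma_x(\widehat{\beta})| \leq n-1.$$
Apply (\ref{genericeq}) at $x'$ and let $x'$ tend to $x$.
\end{proof}

\section{Twisting along an unknot}
\label{twistsect}

Let $Y$ be a closed, oriented 3-manifold and let $\chi : H_1(Y) \rightarrow U(1)$ be a character of finite order. We use two properties of the Casson--Gordon invariant $\sigma(Y,\chi)$~\cite{cg}, with the sign convention of~\cite{cf}.

First, suppose that $W$ is a cobordism from $Y_0$ to $Y$ and that $\chi$ is a character of finite order on $H_1(W)$. Then
\begin{equation}
\label{cobordismeq}
\sigma(Y,\chi) - \sigma(Y_0,\chi) = \sign_\chi W - \sign W,
\end{equation}
where $\sign_\chi W$ is the signature of the intersection form with coefficients twisted by $\chi$.

Second, let $x \in (0,1)$ be rational with denominator $q$. Suppose that $Y$ is obtained by integer surgery on an oriented link $L$, and that every row sum of the linking matrix $\Lambda$ is divisible by $q$. Then there is a character $\chi$ that sends every meridian of $L$ to $e^{2\pi i x}$, and
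\begin{equation}
\label{cgeq}
\sigma(Y,\chi) = \sigma_x(L) - \sign \Lambda + 2x(1-x) \sum_{k,l} \Lambda_{kl}.
\end{equation}
This is Lemma~3.1 of~\cite{cg}; see also Theorem~6.7 of~\cite{cf}.

Estimates of the following kind are well known. For example, Allen and Livingston~\cite{al} use them to study knots that can be untied by a single twist.

\begin{Lem}
\label{twistlem}
Let $U$ be an unknot disjoint from an oriented link $L_0$, with total linking number $a$. Let $L$ be obtained from $L_0$ by a full twist of sign $\epsilon = \pm 1$ along a disk bounded by $U$. If $x \in (0,1)$ is rational and $ax$ is an integer, then
$$\left| \sigma_x(L) - \sigma_x(L_0) + 2\epsilon a^2 x(1-x) \right| \leq 2.$$
\end{Lem}

\begin{proof}
Let $q$ be the denominator of $x$, so that $q$ divides $a$. Let $v$ be the column vector of linking numbers of the components of $L_0$ with $U$. Its entries add up to $a$.

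Choose framings on $L_0$ so that every row sum of the linking matrix $\Lambda_0$ is divisible by $q$. This only prescribes each framing modulo $q$. We may therefore take the framings so large that both $\Lambda_0$ and
$$\Lambda = \Lambda_0 + \epsilon\, v v^T$$
are positive definite. The $k$th row sum of $\Lambda$ differs from that of $\Lambda_0$ by $\epsilon a v_k$, so it is also divisible by $q$. The sums of all entries of the two matrices differ by $\epsilon a^2$.

Let $Y_0$ be the result of surgery on $L_0$, and let $\chi$ be the character that sends each meridian to $e^{2\pi i x}$. Form a cobordism $W$ by attaching a 2-handle to $Y_0 \times [0,1]$ along $U$ with framing $-\epsilon$. Blowing down $U$ shows that the other end $Y$ of $W$ is the result of surgery on $L$ with linking matrix $\Lambda$. We have $\chi(U) = e^{2\pi i a x} = 1$, so $\chi$ extends over $W$. Its restriction to $Y$ sends each meridian of $L$ to $e^{2\pi i x}$.

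With ordinary or twisted complex coefficients, $H_2(W,Y_0)$ is one-dimensional. The map $H_2(W) \rightarrow H_2(W,\partial W)$ factors through this group, so both intersection forms of $W$ have rank at most one. By (\ref{cobordismeq}),
$$|\sigma(Y,\chi) - \sigma(Y_0,\chi)| \leq 2.$$
Since $\sign \Lambda = \sign \Lambda_0$, formula (\ref{cgeq}) shows that the difference on the left equals $\sigma_x(L) - \sigma_x(L_0) + 2\epsilon a^2 x(1-x)$.
\end{proof}

\section{The main theorem}
\label{mainsect}

For an oriented link $L$ and $0 < x < 1/2$, define
$$\delta_x(L) = \sigma_{2x}(L) - 2\sigma_x(L).$$
This is an isotopy invariant that measures how far the signature function is from being linear.

\begin{Lem}
\label{parabolalem}
Let $L$ be a closed $n$-braid in the Hopf open book and put $a = a(L)$. If $x$ is rational, $0 < x < \frac{1}{2n}$ and $ax$ is an integer, then
$$4a^2x^2 - 6n \leq |\delta_x(L)| \leq 4a^2x^2 + 6n.$$
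\end{Lem}

\begin{proof}
Let $L_0$ be the classical closed $n$-braid given by Lemma~\ref{untwistlem}. Let $w$ be its exponent sum and let $\epsilon$ be the sign of the twist that takes $L_0$ to $L$. For $y = x$ and for $y = 2x$, we have $0 < y < 1/n$ and $ay \in \mathbb{Z}$. Lemmas~\ref{linearlem} and~\ref{twistlem} then give
$$\sigma_y(L) = -2yw - 2\epsilon a^2 y(1-y) + E_y,$$
where $|E_y| \leq 2(n-1) + 2 = 2n$. The terms that are linear in $y$ cancel in $\delta_x(L)$, leaving
$$\delta_x(L) = 4\epsilon a^2x^2 + E_{2x} - 2E_x.$$
The error $E_{2x} - 2E_x$ has absolute value at most $6n$.
\end{proof}

\begin{Lem}
\label{gaplem}
Let $L$ and $L'$ be closed braids in the Hopf open book that are isotopic as oriented links and have at most $N$ strands each. If $a(L') = 0$, then $|a(L)| < 6N^{3/2}$.
\end{Lem}

\begin{proof}
Put $d = |a(L)|$. We may assume that $d > 2N$, since otherwise the conclusion holds. Let $m \geq 1$ be the integer with
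$$m < \frac{d}{2N} \leq m+1,$$
and let $x = m/d$. Then $0 < x < \frac{1}{2N}$, and both $a(L)x$ and $a(L')x$ are integers. Applying Lemma~\ref{parabolalem} to each braid gives
$$4m^2 - 6N \leq |\delta_x(L)| = |\delta_x(L')| \leq 6N.$$
Hence $m \leq \sqrt{3N}$, and
$$d \leq 2N(m+1) \leq 2(\sqrt{3}+1)N^{3/2} < 6N^{3/2}. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Lemma~\ref{fliplem}, $L$ and $\overline{L}$ are isotopic and have the same braid index. Exchanging them if necessary, assume that $a \geq b$. Consider a Markov sequence of height $N$ from $L$ to $\overline{L}$. We must show that $a < 6N^{3/2}$.

If $b > 0$ then $a < a+b \leq N$ and we are done. So suppose that $b \leq 0$. Then $a > 0$, because $a+b \geq 1$. The linking number with $B_1$ is $a > 0$ at the start of the sequence and $b \leq 0$ at the end. By Lemma~\ref{steplem} it changes by at most one at each step, so some term $L'$ of the sequence has $a(L') = 0$. The braids $L$ and $L'$ are isotopic and have at most $N$ strands. Lemma~\ref{gaplem} now gives $a < 6N^{3/2}$.
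\end{proof}

\begin{proof}[Proof of Corollary~\ref{toruscoro}]
Let $K_j$ be the curve
$$t \mapsto \frac{1}{\sqrt{2}} \left( e^{i(j+1)t},\, e^{-ijt} \right), \qquad 0 \leq t \leq 2\pi.$$
This is a $(j+1,-j)$ torus knot. Along it we have $\theta = t$, so it is a closed 1-braid, with $a(K_j) = j+1$ and $b(K_j) = -j$. The contact form takes the value $\frac{1}{2}$ on its tangent vector, so $K_j$ is positively transverse. By Lemma~\ref{fliplem}, its flip $\overline{K}_j$ is a closed 1-braid that is transversely isotopic to $K_j$. Theorem~\ref{mainthm} gives the bound on the height.
\end{proof}

The obstruction also applies to moves that are larger than a single stabilization.

\begin{Coro}
\label{templatecoro}
Let $N$ and $D$ be positive integers and let $j \geq 6(N+D)^{3/2}$. There is no sequence of closed braids
$$K_j = L_1, L_2, \dots, L_r = \overline{K}_j$$
in the Hopf open book, all isotopic as oriented knots and all with at most $N$ strands, such that $|a(L_{k+1}) - a(L_k)| \leq D$ for every $k$.
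\end{Coro}

\begin{proof}
Suppose there is such a sequence. Since $a(K_j) > 0$ and $a(\overline{K}_j) < 0$, there is a first term $L_k$ with $a(L_k) \leq 0$, and this term has $a(L_k) > -D$. Stabilize it $|a(L_k)|$ times across $B_1$. By Lemma~\ref{steplem}, the result is a closed braid $L'$ with $a(L') = 0$ and at most $N+D$ strands. It is isotopic to $K_j$, so Lemma~\ref{gaplem} gives $j+1 < 6(N+D)^{3/2}$. This contradicts the choice of $j$.
\end{proof}

In a template in the sense of~\cite{mtws}, the blocks are balls disjoint from the binding. The change in $a$ under a template move therefore does not depend on the braids placed in the blocks, and a finite list of templates changes $a$ by at most some constant $D$. By Corollary~\ref{templatecoro}, for any such list and any $N$, all but finitely many of the pairs $K_j$, $\overline{K}_j$ cannot be joined by these moves and Markov moves through braids with at most $N$ strands.

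We have not determined whether the exponent $2/3$ in Theorem~\ref{mainthm} is optimal. Nor do we know whether a uniform bound returns if the flip itself is admitted as an additional move.

\end{document}
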